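\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ord}{\mathrm{ord}\,}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\Zer}{\mathrm{Zer}\,}
\newcommand{\jac}{\mathrm{jac}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nj}{\mathcal{N}_J}
\newcommand{\Teis}[2]{\left\{\genfrac{}{}{1.2pt}{}{#1}{#2}\right\}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }%
{\ \rule{0.5em}{0.5em}\par\medskip}

\title{On the jacobian of a plane branch and its approximate root:
a proof by counting%
\footnotetext{2020 {\it Mathematics Subject Classification:\/}
Primary 32S55; Secondary 14H20.\\
Key words and phrases: plane branch, approximate root, jacobian curve,
contact order.}}
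\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Garc\'{\i}a Barroso and Gwo\'zdziewicz factorized the jacobian of a
branch $f$ and a characteristic approximate root of $f$ according to the
contact with $f$. We prove their theorem by counting. The jacobian has fewer
Newton-Puiseux roots than $f$, hence by symmetry it has fewer near every root
of $f$, and the chain rule shows that the relevant bounds are attained. The
proof uses no Newton polygons, initial forms, semigroups or resolutions.
\end{abstract}

\section{Introduction}

\noindent The critical points of a finite holomorphic germ
$(h,f):(\bC^2,0)\longrightarrow(\bC^2,0)$ are the zeros of the jacobian
$\jac(h,f)=h_xf_y-h_yf_x$. The intersection multiplicities of its irreducible
factors with $f$ and $h$ are recorded by Teissier's {\em jacobian Newton
diagram} $\Nj(h,f)$ (see \cite{Te2}).

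\medskip
\noindent Suppose that $f$ is irreducible. For a smooth curve $h=0$ the
jacobian defines a polar curve, whose branches were sorted by their contact
with $f$ by Merle \cite{Me} in the transverse case and by Ephraim \cite{Eph}
in general. Garc\'{\i}a Barroso and Gwo\'zdziewicz in \cite{GBG} obtain such a
factorization when $h$ is a characteristic approximate root of $f$, and deduce
from it a formula for $\Nj(h,f)$. They compute weighted initial parts of the
jacobian along a root of $f$. Arbitrary pairs $(h,f)$ are studied by related
methods in \cite{AA}, \cite{KP} and \cite{As}, and by topological methods in
\cite{Mi}.

\medskip
\noindent In this note we show that the theorem of \cite{GBG} needs no
computation of initial parts. By the very definition of an approximate root,
the jacobian has smaller degree than $f$. This gives a family of inequalities.
Comparing the orders of the jacobian at one root of $f$ and one root of $h$ we
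find that the defects of these inequalities add up to zero. The theorem and
its consequences are stated in Section~\ref{statement} and the theorem is
proved in Section~\ref{main-proof}. In Section~\ref{relation} we compare the
argument with the earlier ones.

\section{Newton-Puiseux roots, contact and approximate roots}
\label{prelim}

\noindent Write a nonzero series $\phi\in\bC\{x,y\}$ as
$\phi=\mathrm{unit}\cdot x^s\prod_{j=1}^d(y-\alpha_j(x))$, where the
$\alpha_j$ are fractional power series of positive order. They are the
{\em Newton-Puiseux roots} of $\phi$, or simply its {\em roots}. We denote
their list by $\Zer\phi$ and always count them with multiplicities.

\medskip
\noindent The {\em contact order} $\cO(\alpha,\beta)=\ord(\alpha-\beta)$
satisfies the {\em triangle property}: of the three contact orders between
three series, the two smallest are equal. For $\beta$ of positive order we
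have
\begin{equation}\label{order}
\ord\phi(x,\beta)=s+\sum_{\alpha\in\Zer\phi}\cO(\alpha,\beta).
\end{equation}
We let $\cont(\alpha,\phi)$ be the largest contact order of $\alpha$ with a
root of $\phi$, and $\cont(\psi,\phi)$ the largest contact order of a root of
$\psi$ with a root of $\phi$.

\medskip
\noindent Take $D$ such that all the roots under consideration lie in
$\bC\{x^{1/D}\}$. The substitutions $x^{1/D}\mapsto\omega x^{1/D}$, where
$\omega^D=1$, are called {\em conjugations}. They preserve contact orders and
permute $\Zer\phi$, transitively if $\phi$ is irreducible. The number of
distinct conjugates of a series is the least common denominator of its
exponents.

\medskip
\noindent Throughout, $f\in\bC\{x\}[y]$ is an irreducible Weierstrass
polynomial of degree $n$ with {\em Puiseux characteristic}
$(b_0,\ldots,b_g)$. Thus $b_0=n$, and $b_1/n<\cdots<b_g/n$ are the contact
orders between distinct roots of $f$. Put $b_{g+1}=\infty$,
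$l_i=\gcd(b_0,\ldots,b_i)$ and $n_i=l_{i-1}/l_i$, so that
$n/l_i=n_1\cdots n_i$ is the least common denominator of
$b_1/n,\ldots,b_i/n$. We use the following elementary facts (see \cite{Z}).
One has $l_0>l_1>\cdots>l_g=1$. Every root $\gamma$ of $f$ contains the
monomials $x^{b_1/n},\ldots,x^{b_g/n}$ with nonzero coefficients, and for
$1\le i\le g$
\begin{equation}\label{roots-f}
\sharp\{\gamma^*\in\Zer f:\ \cO(\gamma^*,\gamma)>t\}=l_i
\quad\text{if}\quad b_i/n\le t<b_{i+1}/n .
\end{equation}

\noindent For $0\le k\le g-1$ the {\em characteristic approximate root}
$f^{(k)}$ is the unique monic polynomial in $\bC\{x\}[y]$ such that
\begin{equation}\label{approx}
\deg_y\bigl(f-(f^{(k)})^{l_k}\bigr)<n-n/l_k .
\end{equation}
Like \cite{GBG}, we start from the theorem of Abhyankar and Moh \cite{AM}:

\begin{Proposition}\label{AMprop}
The polynomial $f^{(k)}$ is an irreducible Weierstrass polynomial of degree
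$n/l_k$ and Puiseux characteristic $(b_0/l_k,\ldots,b_k/l_k)$, and
$\cont(f,f^{(k)})=b_{k+1}/n$.
\end{Proposition}

\noindent From now on we fix $k$, put
$$h=f^{(k)},\qquad J=\jac(h,f),\qquad \kappa=b_{k+1}/n,$$
and choose $\gamma\in\Zer f$ and $\delta\in\Zer h$ with
$\cO(\gamma,\delta)=\kappa$.

\section{Factorization of the jacobian and jacobian Newton diagrams}
\label{statement}

\noindent Our aim is the following result, which is Theorem~1 of \cite{GBG}.

\begin{Theorem}\label{main}
For every $k\in\{0,\ldots,g-1\}$ there are series
$\Gamma^{(i)}\in\bC\{x,y\}$, possibly reducible, such that
$$\jac(f^{(k)},f)=\Gamma^{(k+1)}\cdots\Gamma^{(g)}$$
and
\begin{enumerate}
\item every root $\sigma$ of $\Gamma^{(k+1)}$ satisfies
$\cont(\sigma,f)<b_{k+1}/b_0$;
\item for $k+2\le i\le g$ every root $\sigma$ of $\Gamma^{(i)}$ satisfies
$\cont(\sigma,f)=b_i/b_0$;
\item for $k+2\le i\le g$ the series $\Gamma^{(i)}$ is co-prime to $x$ and
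$(\Gamma^{(i)},x)_0=n_1\cdots n_{i-1}(n_i-1)$.
\end{enumerate}
\end{Theorem}

\noindent The proof, given in Section~\ref{main-proof}, depends only on
Section~\ref{prelim}. For completeness we first derive the other results of
\cite{GBG} from the theorem, essentially as is done there.

\medskip
\noindent Let $\Teis{L}{M}$ be the Newton diagram of $x^L+y^M$, with
{\em height} $M$ and {\em inclination} $L/M$. Diagrams of equal inclination
are added entry by entry. The diagram $\Nj(h,f)$ is the Minkowski sum of
$\Teis{(f,\phi)_0}{(h,\phi)_0}$ over the irreducible factors $\phi$ of $J$,
taken with multiplicities. Put $\overline{b}_0=n$ and
$\overline{b}_i=(f,f^{(i-1)})_0$ for $1\le i\le g$. It is classical \cite{Z}
that $\overline{b}_1=b_1$ and
$\overline{b}_{i+1}=n_i\overline{b}_i+b_{i+1}-b_i$, whence
$l_i=\gcd(\overline{b}_0,\ldots,\overline{b}_i)$. We also need the known
formula
\begin{equation}\label{teissier}
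(h,J)_0=\mu(h)+(f,h)_0-1,
\end{equation}
where $\mu$ is the Milnor number. It results from summing Lemma~\ref{chain}
below over the roots of $h$ and applying Teissier's equality
$(h,h_y)_0=\mu(h)+(h,x)_0-1$ (see \cite{Te1}).

\begin{Corollary}\label{diagram}
With $\overline{m}=\overline{b}_{k+1}/l_{k+1}$ we have
$$\Nj(h,f)=\Teis{l_k(\mu(h)+\overline{m}-1)}{\mu(h)+\overline{m}-1}
+\sum_{i=k+2}^g
\Teis{(n_i-1)\overline{b}_i}{\overline{m}\,n_{k+2}\cdots n_{i-1}(n_i-1)} .$$
If $x=0$ is transverse to $f=0$, then the family $\{\Nj(f^{(k)},f)\}_k$ and
the topological type of $f=0$ determine each other.
\end{Corollary}

\begin{proof}
Recall that $(\phi,\psi)_0=\sum_{\alpha\in\Zer\phi}\ord\psi(x,\alpha)$ when
$\phi$ is co-prime to $x$. Let $i\ge k+2$ and let $\sigma$ be a root of
$\Gamma^{(i)}$ or of $f^{(i-1)}$. After a conjugation
$\cO(\sigma,\gamma)=b_i/n$, and then
$\cO(\sigma,\rho)=\min\{b_i/n,\cO(\gamma,\rho)\}$ for all $\rho\in\Zer(fh)$.
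So $\ord h(x,\sigma)=\ord h(x,\gamma)=\overline{b}_{k+1}/n$. Moreover
$\ord f(x,\sigma)$ is the same for all these $\sigma$, hence equal to
$\overline{b}_i/\deg_y f^{(i-1)}=l_{i-1}\overline{b}_i/n$. As $\Gamma^{(i)}$
has $(n_i-1)n/l_{i-1}$ roots, it contributes the summand of index $i$.

The heights of these summands add up to $\overline{b}_{k+1}-\overline{m}$, so
(\ref{teissier}) gives $(h,\Gamma^{(k+1)})_0=\mu(h)+\overline{m}-1$. For each
factor $\phi$ of $\Gamma^{(k+1)}$ we have
$\ord\phi(x,\gamma)=\ord\phi(x,\delta)$ by (\ref{order}) and the triangle
property, that is $(f,\phi)_0=l_k(h,\phi)_0$. This gives the first summand.

In the transverse case $b_0<b_1$, and the topological type is equivalent to
the Puiseux characteristic, which determines the right-hand side of the
formula. Conversely, for $k=0$ we have $\overline{m}>1$, so all $g$ summands
are nontrivial. Their total height is $\overline{b}_1-1$ and their
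inclinations $l_{i-1}\overline{b}_i/\overline{b}_1$, $1\le i\le g$, increase
strictly. From these numbers we read off successively
$\overline{b}_1,\overline{b}_0,\overline{b}_2,\ldots,\overline{b}_g$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{main-proof}

\noindent We need only two facts about $J$.

\begin{Lemma}\label{chain}
For every root $\beta$ of $fh$
$$\ord J(x,\beta)=-1+\sum_{\rho\in\Zer(fh),\ \rho\ne\beta}\cO(\rho,\beta).$$
In particular $J(x,\beta)\neq0$.
\end{Lemma}

\begin{proof}
Let $\beta$ be a root of $f$. Differentiating $f(x,\beta)=0$ we get
$f_x(x,\beta)=-\beta'f_y(x,\beta)$, so
$J(x,\beta)=f_y(x,\beta)\cdot\frac{d}{dx}h(x,\beta(x))$. The series
$h(x,\beta)$ is nonzero and of positive order, so differentiation lowers its
order by one. Finally
$f_y(x,\beta)h(x,\beta)=\prod_{\rho\ne\beta}(\beta-\rho)$. For a root of $h$
exchange $f$ and $h$.
\end{proof}

\begin{Lemma}\label{few}
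The jacobian $J$ has fewer than $n$ roots.
\end{Lemma}

\begin{proof}
We have $J=\jac(h,f-h^{l_k})$, so
$\deg_yJ\le\deg_yh+\deg_y(f-h^{l_k})<n$ by (\ref{approx}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For real $t\ge\kappa$ let $N_f(t)$ and $N_J(t)$ be the numbers of roots
$\alpha$ of $f$ and of $J$, respectively, with $\cO(\alpha,\gamma)>t$.

\medskip
\noindent{\em Step 1: an inequality.} Count the pairs
$(\sigma,\gamma^*)\in\Zer J\times\Zer f$ with $\cO(\sigma,\gamma^*)>t$. By
conjugation every $\gamma^*$ belongs to $N_J(t)$ pairs. By conjugation and the
triangle property every $\sigma$ with $\cont(\sigma,f)>t$ belongs to $N_f(t)$
pairs. Hence
\begin{equation}\label{pairs}
\sharp\{\sigma\in\Zer J:\ \cont(\sigma,f)>t\}=n\,\frac{N_J(t)}{N_f(t)},
\end{equation}
and Lemma~\ref{few} gives $N_J(t)\le N_f(t)-1$.

\medskip
\noindent{\em Step 2: it is an equality.} Put
$w(\alpha)=\cO(\alpha,\gamma)-\cO(\alpha,\delta)$. Subtract the formulas of
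Lemma~\ref{chain} for $\beta=\gamma$ and $\beta=\delta$. By (\ref{order}) we
obtain
\begin{equation}\label{balance}
\sum_{\sigma\in\Zer J}w(\sigma)
=\sum_{\rho\in\Zer(fh),\ \rho\ne\gamma,\delta}w(\rho).
\end{equation}
Writing $a_+=\max\{a,0\}$, we have by the triangle property
$$w(\alpha)=(\cO(\alpha,\gamma)-\kappa)_+-(\cO(\alpha,\delta)-\kappa)_+ .$$
By Proposition~\ref{AMprop} the second term vanishes for every $\rho$ in
(\ref{balance}), and the first term vanishes for the roots of $h$. The first
term is the length of the set $\{t\ge\kappa:\ \cO(\alpha,\gamma)>t\}$. So its
sum over the $\sigma$ is $\int_\kappa^\infty N_J(t)\,dt$, and its sum over the
$\rho$ is $\int_\kappa^\infty(N_f(t)-1)\,dt$. Thus (\ref{balance}) reads
\begin{equation}\label{zero}
\int_\kappa^\infty\bigl(N_f(t)-1-N_J(t)\bigr)\,dt
+\sum_{\sigma\in\Zer J}(\cO(\sigma,\delta)-\kappa)_+=0 .
\end{equation}
The integrand is a right-continuous step function, and it is nonnegative by
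Step~1. Therefore $N_J(t)=N_f(t)-1$ for all $t\ge\kappa$, and
\begin{equation}\label{far}
\cO(\sigma,\delta)\le\kappa\quad\text{for all }\sigma\in\Zer J .
\end{equation}
Now (\ref{pairs}) and (\ref{roots-f}) give, for $k+1\le i\le g$,
\begin{equation}\label{count}
\sharp\{\sigma\in\Zer J:\ \cont(\sigma,f)>t\}=n-n/l_i
\quad\text{if}\quad b_i/n\le t<b_{i+1}/n .
\end{equation}

\noindent{\em Step 3: the contact $\kappa$ does not occur.} Suppose that
$\cont(\sigma,f)=\kappa$ for a root $\sigma$ of $J$. After a conjugation
$\cO(\sigma,\gamma)=\kappa$, so $\sigma$ contains the monomials
$x^{b_1/n},\ldots,x^{b_k/n}$. By the triangle property and (\ref{far}) we have
$\cO(\sigma,\delta)=\kappa$. The monomial $x^\kappa=x^{b_{k+1}/n}$ is absent
from $\delta\in\bC\{x^{l_k/n}\}$, so it is present in $\sigma$. Hence $\sigma$
has at least $n/l_{k+1}$ conjugates, all of them roots of $J$ having contact
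$\kappa$ with $f$. By (\ref{count}) another $n-n/l_{k+1}$ roots have greater
contact. This contradicts Lemma~\ref{few}.

\medskip
\noindent By (\ref{count}) and Step~3, for $k+2\le i\le g$ exactly
$n/l_i-n/l_{i-1}=n_1\cdots n_{i-1}(n_i-1)$ roots of $J$ have contact $b_i/n$
with $f$, and all the remaining roots have contact less than $\kappa$. For
$i\ge k+2$ let $\Gamma^{(i)}=\prod(y-\sigma)$, the product being taken over
the roots of contact $b_i/n$. It is invariant under conjugation, so it is a
Weierstrass polynomial dividing $J$ in $\bC\{x,y\}$, and $(\Gamma^{(i)},x)_0$
is its degree. Take for $\Gamma^{(k+1)}$ the remaining factor of $J$.
\end{proof}

\begin{Example}
{\rm The branch $f=(y^2-x^3)^2-x^5y$, considered in \cite{GBG}, has
characteristic $(4,6,7)$. For $k=0$ we have $h=y$, $\delta=0$, $\kappa=3/2$
and $\gamma=x^{3/2}+\frac12x^{7/4}+\cdots$. The right-hand side of
(\ref{balance}) equals $1/4$. Step~1 allows at most one root of $J$ with
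$\cO(\sigma,\gamma)>3/2$, and none with $\cO(\sigma,\gamma)>7/4$. So the
left-hand side can reach $1/4$ only if some root has
$\cO(\sigma,\gamma)=7/4$. Indeed the roots of $J=x^2(6y^2+5x^2y-6x^3)$ are
$\pm x^{3/2}-\frac5{12}x^2+\cdots$.}
\end{Example}

\section{Relation with earlier proofs}
\label{relation}

\noindent The equality $N_J=N_f-1$ is a jacobian version of the Kuo-Lu lemma
\cite{KL}. It corresponds to the first part of Lemma~3 of \cite{GBG}, and it
also follows from Theorems T and N of Kuo and Parusi\'nski \cite{KP}. These
proofs, like those of \cite{AA} and \cite{As}, locate the roots of $J$ by
finding its leading term after a fractional change of variables. At the
weight $\kappa$ one has to write down the initial parts of $f$ and $h$, check
that their orders are in the ratio $l_k:1$, and compute the resulting
cancellation in the jacobian. In Section~\ref{main-proof} the single identity
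(\ref{zero}) treats all the weights at once. Its second term supplies
(\ref{far}), which replaces the cancellation. The passage (\ref{pairs}) from
one root of $f$ to all of them is common to our proof and to \cite{GBG}.

\medskip
\noindent The idea that a degree and an intersection number can force a
factorization is Merle's \cite{Me}; see Section~11 of \cite{GBP} for its
general form, the Merle-Granja theorem. There it is carried out by induction,
with congruences in the semigroup of $f$. Polar curves are treated by means of
contact orders in \cite{W1}. Lemma~\ref{chain} is the classical computation
behind (\ref{teissier}), the subtraction of a power of $h$ from $f$ is a
familiar device in work on the jacobian conjecture, and the count of
conjugates in Step~3 is standard (compare Lemma~1.7 of \cite{As}). What we
have not seen elsewhere is the use of Lemma~\ref{few} together with the
difference (\ref{balance}), which reduces the theorem to the vanishing of a
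sum of nonnegative terms.

\medskip
\noindent The last remark of \cite{GBG} extends the theorem to polynomials
that need not satisfy (\ref{approx}). Our argument gives this too, with one
more classical fact: $\mu(h)$ is the conductor of the semigroup
$S(h)=\{(h,\phi)_0:\ h\nmid\phi\}$ of a branch, so that $\mu(h)-1\notin S(h)$
(see \cite{W2}).

\begin{Remark}
Theorem~\ref{main} holds with $f^{(k)}$ replaced by any polynomial $h$ that
has the properties listed in Proposition~\ref{AMprop}.
\end{Remark}

\begin{proof}
Condition (\ref{approx}) was used only in Lemma~\ref{few}. By the triangle
property and (\ref{far}), the roots to which that lemma was applied in Steps 1
and 3 have contact $\kappa$ with $h$. So it suffices to show that $J$ has
fewer than $n$ roots of this kind.

Put $\overline{m}=(f,h)_0/l_{k+1}$ and let $\phi$ be an irreducible
Weierstrass polynomial with $\cont(\phi,h)=\kappa$. It has a root $\sigma$
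with $\cO(\sigma,\delta)=\kappa$. As in Step~3, $\sigma$ contains
$x^{b_1/n},\ldots,x^{b_{k+1}/n}$, so $\deg_y\phi=an/l_{k+1}$ for an integer
$a$. Moreover $\cO(\sigma,\rho)=\cO(\gamma,\rho)$ for all $\rho\in\Zer h$, so
$\ord h(x,\sigma)=(f,h)_0/n$ and $(h,\phi)_0=a\overline{m}$. The choice
$\phi=f^{(k+1)}$ (or $\phi=f$ if $k=g-1$) shows that $\overline{m}\in S(h)$.

The product $P$ of all such factors $\phi$ of $J$ has $An/l_{k+1}$ roots for
an integer $A$, and $(h,P)_0=A\overline{m}$. If $A\ge l_{k+1}$ then
(\ref{teissier}) yields
$$\mu(h)-1=(A-l_{k+1})\,\overline{m}+(h,J/P)_0\in S(h),$$
which is impossible.
\end{proof}

\end{document}
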